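\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\exm}{\mathrm{ex}^{\min}}

\begin{document}

\title{Graphs without rainbow cycles of a given length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A large graph on $n$ vertices with more than $\frac14n^2$ edges contains a cycle of any fixed length $k$. In the rainbow version of this problem there are $c$ graphs on one vertex set, and the edges of the cycle have to come from different graphs. For odd $k$, the bound of $\frac14n^2$ edges in each graph was known to suffice when $c\geq 2k-2$, and for the triangle it is known to fail when $c=3$. We prove that for every $k$ it suffices if and only if $c\geq k+1$. This determines the rainbow Tur\'an number of every odd cycle, and the unique extremal construction, whenever there are more colors than edges in the cycle. For $c=k$ we show that the threshold lies between $0.2556n^2$ and $0.3125n^2$ for all $k$, and that for $k\geq5$ it is strictly larger than for the triangle.
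\end{abstract}

\section{Introduction}

Mantel's theorem states that an $n$-vertex graph with more than $\frac14n^2$ edges contains a triangle. For large $n$ the same number of edges forces a cycle $C_k$ of any fixed length $k$, and for odd $k$ the balanced complete bipartite graph is the only extremal example \cite{Sim68}.

The rainbow Tur\'an problem concerns graphs $G_1,\ldots,G_c$ on a common set of $n$ vertices. The edges of $G_i$ are said to have color $i$, so one pair of vertices may be joined in many colors. A copy of a graph $F$ is \emph{rainbow} if its edges can be taken in pairwise different colors. The \emph{rainbow Tur\'an number} $\exm_c(n,F)$ is the largest possible value of $\min_i e(G_i)$ when there is no rainbow copy of $F$. Taking identical graphs shows that it is at least the ordinary Tur\'an number of $F$.

For the triangle the answer depends on the number of colors. Keevash, Saks, Sudakov and Verstra\"ete \cite{KSSV04} showed that Mantel's bound remains valid for $c\geq4$. For $c=3$, Aharoni, DeVos, Gonz\'alez Hermosillo de la Maza, Montejano and \v S\'amal \cite{ADMMS20} solved a problem of Diwan and Mubayi \cite{DM06} by proving that the threshold is asymptotically $\frac{26-2\sqrt7}{81}n^2\approx0.25566n^2$. Falgas-Ravry, Markstr\"om and R\"aty \cite{FMR22} found all triples of densities forcing a rainbow triangle, and listed the case of other forbidden graphs among the open problems. Much of the work on that case concerns trees: paths with three edges \cite{BG22}, paths with four edges \cite{AGPR26}, and stars and general trees \cite{IKLS23}.

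For longer cycles, the known upper bounds come from counting the edges of all colors together. If $k$ is odd, $c\geq k$ and $n$ is large, then by \cite{KSSV04} the largest total number of edges without a rainbow $C_k$ is
\[
(k-1)\binom n2 \quad\text{for } c<2k-2, \qquad\qquad c\left\lfloor\frac{n^2}4\right\rfloor \quad\text{for } c\geq 2k-2
\]
(see \cite{CKLLS24} for extensions to other color-critical graphs). Thus $\exm_c(n,C_k)=\lfloor n^2/4\rfloor$ for $c\geq2k-2$. With fewer colors the total is maximized by $k-1$ complete graphs, and one obtains only $\exm_c(n,C_k)\leq\frac{k-1}c\binom n2$. The same bound holds asymptotically for even $k$ \cite{IKLS23}. When $k$ is large and $c$ is close to $k$, it is close to the trivial bound $\binom n2$.

We determine for every $k$ the number of colors at which Mantel's bound becomes valid. It turns out that a single spare color is enough. For odd $k$ the optimal construction then consists of the same balanced complete bipartite graph in every color.

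\begin{theorem}\label{thm:main}
Let $k\geq4$, $c\geq k+1$, and let $n$ be sufficiently large in terms of $k$. Let $G_1,\ldots,G_c$ be graphs on a common set of $n$ vertices with $e(G_i)\geq\lfloor n^2/4\rfloor$ for every $i$. Then there is a rainbow $C_k$, unless $k$ is odd and all $G_i$ are the same balanced complete bipartite graph. In particular, $\exm_c(n,C_k)=\lfloor n^2/4\rfloor$ for odd $k$.
\end{theorem}

Together with the case of the triangle, this shows that $c$ graphs on a large vertex set, each exceeding Mantel's bound, contain rainbow cycles of all lengths from $3$ to $c-1$.

The spare color is necessary for every $k$, odd or even. Indeed, the construction of \cite{ADMMS20} works for all cycles. Split the vertices into sets $A$, $B$, $C$ with $|B|=|C|\approx\frac{4-\sqrt7}9n$. Put color $1$ on all pairs not contained in $A$, color $2$ on all pairs inside $A$ and inside $C$, and each of the colors $3,\ldots,k$ on all pairs inside $A$ and inside $B$. For $k\geq5$ one can do better by subdividing $C$ and letting the last colors appear in its parts.

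\begin{theorem}\label{thm:lower}
For every $k\geq3$ we have $\exm_k(n,C_k)\geq\frac{26-2\sqrt7}{81}n^2-O(n)$. If $k\geq5$ and $n$ is large, then $\exm_k(n,C_k)>0.2559n^2$.
\end{theorem}

We do not determine the threshold for $c=k\geq4$, but we bound it independently of $k$.

\begin{theorem}\label{thm:upper}
Let $k\geq4$ and let $n$ be sufficiently large in terms of $k$. If $G_1,\ldots,G_k$ are graphs on a common set of $n$ vertices with $e(G_i)\geq\frac5{16}n^2$ for every $i$, then there is a rainbow $C_k$.
\end{theorem}

The proofs replace cycles by closed walks, which we assemble from short closed walks at a single vertex $v$ of maximum degree. Colors of small degree at $v$ are matched with each other as long as possible. The unmatched ones may not appear at $v$ at all. We insert them, two at a time, between the neighborhoods of $v$ in two colors of large degree.

Section~\ref{sec:prelim} contains the notation and the lemmas producing closed walks. In Section~\ref{sec:spare} we treat at least $k+1$ colors and derive Theorem~\ref{thm:main} from a bound on the total number of edges in collections in which no color is sparse (Theorem~\ref{thm:sum}). In Section~\ref{sec:k} we treat $k$ colors and prove Theorems~\ref{thm:lower} and~\ref{thm:upper}.

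\section{Notation and Preliminaries}\label{sec:prelim}

We write $[c]=\{1,\ldots,c\}$. Let $G=(G_1,\ldots,G_c)$ be a sequence of graphs on a set $V$ of $n$ vertices. The \emph{measure} of $X\subset V$ is $\mu(X)=|X|/n$, and the \emph{density} of color $i$ is $\rho_i=2e(G_i)/n^2$. By $N_i(v)$ we denote the neighborhood of $v$ in $G_i$, and by $N_i(X)$ the union of $N_i(v)$ over $v\in X$. Degrees are normalized: $d_i(v)=\mu(N_i(v))$ and $d(v)=\sum_i d_i(v)$. Thus $\rho_i$ is the average of $d_i(v)$ over $v\in V$. The number of colors joining $u$ and $v$ is denoted by $m(u,v)$.

A \emph{rainbow walk} is a walk whose steps use pairwise different colors. It may repeat vertices and pairs of vertices. For instance, a pair joined in two colors gives a closed rainbow walk of length $2$. Closed rainbow walks at the same vertex with disjoint sets of colors can be concatenated.

An edge \emph{between} two sets $X$ and $Y$, not necessarily disjoint, has one end in $X$ and the other in $Y$. Suppose that $\mu(X)\geq x$ and $\mu(Y)\geq y$, where $x\geq y\geq0$. Then
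\begin{equation}\label{eq:basic}
\rho_i\leq 1-2xy+y^2 \quad\text{if there is no edge of color $i$ between $X$ and $Y$.}
\end{equation}
Indeed, $(X\times Y)\cup(Y\times X)$ covers at least a fraction $2\mu(X)\mu(Y)-\min\{\mu(X),\mu(Y)\}^2$ of $V\times V$, and this expression is non-decreasing in both $\mu(X)$ and $\mu(Y)$.

We pass from cycles to closed walks by a standard form of the colored removal lemma, as was done for paths in \cite{BG22}.

\begin{lemma}\label{lem:removal}
Let $c$, $k\geq3$ and $\beta>0$ be fixed and let $n$ be large. If $G$ has no rainbow $C_k$, then one can delete at most $\beta n^2$ edges from each $G_i$ so that no closed rainbow walk of length $k$ remains.
\end{lemma}

\begin{proof}
Choose $\sigma$ small in terms of $\beta$, and $\xi$ small in terms of $\sigma$ and $k$. The regularity lemma for several graphs (see \cite{KS96}) gives an equitable partition of $V$ into $t$ parts, with $t\geq1/\sigma$ bounded independently of $n$, in which all but $\xi t^2$ pairs of parts are $\xi$-regular in every $G_i$. Delete from $G_i$ the edges inside the parts, in the exceptional pairs, and in the pairs where $G_i$ has density below $\sigma$. These are at most $\beta n^2$ edges.

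Suppose that a closed rainbow walk of length $k$ remains. Each of its steps lies in a pair that is regular and has density at least $\sigma$ in the color of that step. By the counting lemma, $G$ has $\Omega(n^k)$ closed walks with the same sequence of colors. Only $O(n^{k-1})$ of them repeat a vertex, so $G$ contains a rainbow $C_k$.
\end{proof}

From now on $k\geq4$ is fixed, $c=k+1$, and
\[
\eta=\frac1{1000c},\qquad \delta=\frac{\eta}{10c},\qquad 0<\varepsilon\leq\frac\delta4 .
\]
A set is \emph{large} if it has measure at least $\frac12+\delta$. We call $G$ \emph{dense} if either all $c$ colors have density at least $\frac12-\varepsilon$, or one color is empty and the other $k$ have density at least $\frac58-\varepsilon$. The second option is needed only in Section~\ref{sec:k}.

\begin{lemma}\label{lem:join}
Let $G$ be dense and let $X$, $Y$ be large. Among any three colors there are two that form a rainbow walk of length $2$ from $X$ to $Y$.
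\end{lemma}

\begin{proof}
Keep only the non-empty colors among the given three, and count degrees in these $t\in\{2,3\}$ colors only. The average degree is at least $\frac32-3\varepsilon$ if $t=3$, and at least $\frac54-2\varepsilon$ if $t=2$. Suppose that the required walk does not exist. Let $z=\mu(X\cap Y)$ and $q=1-\mu(X\cup Y)$, so that $z\geq q+2\delta$.

If a vertex $u\in X\cap Y$ is joined to some $u'$ in two colors, then $u,u',u$ is the required walk. Hence $d(u)\leq1$ for $u\in X\cap Y$. Consider any other vertex $u$. If it has no edge to $X$ or no edge to $Y$, then $d(u)\leq t(\frac12-\delta)$. Otherwise all edges from $u$ to $X\cup Y$ have the same color, so $d(u)\leq1+(t-1)q$. Since $q(1-z)\leq q(1-2\delta-q)\leq(\frac12-\delta)^2$, the average degree is at most
\[
z+(1-z)\max\left\{t\left(\tfrac12-\delta\right),\,1+(t-1)q\right\}
\leq\max\left\{t\left(\tfrac12-\delta\right),\,1+(t-1)\left(\tfrac12-\delta\right)^2\right\}.
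\]
This is less than $\frac32-\delta$ for $t=3$ and less than $\frac54-\frac12\delta$ for $t=2$, a contradiction.
\end{proof}

Once a vertex $v$ is fixed, we call $w_i=d_i(v)$ the \emph{weight} of color $i$ and put $w(K)=\sum_{i\in K}w_i$. The next lemma is our main tool.

\begin{lemma}\label{lem:close}
Let $G$ be dense, let $v\in V$, and let $K\subset[c]$ satisfy $w(K)\geq\frac{|K|-1}2+\eta$. Assume that one of the following holds:
\begin{itemize}
\item[(a)] $|K|$ is odd;
\item[(b)] $|K|\geq4$ is even and $w_a+w_b\geq\frac32+\eta$ for some distinct $a,b\in K$.
\end{itemize}
Then there is a closed rainbow walk at $v$ using exactly $|K|-1$ colors, all from $K$.
\end{lemma}

\begin{proof}
Let $H$ be the set of colors $i\in K$ for which $N_i(v)$ is large. Let $M$ be a maximal family of disjoint pairs $\{i,j\}\subset K\setminus H$ with $N_i(v)\cap N_j(v)\neq\emptyset$. Each pair in $M$ gives a closed rainbow walk of length $2$ at $v$. Let $L$ be the set of the remaining colors of $K$, and write $h=|H|$ and $\ell=|L|$. In case (b) we assume $w_a\geq w_b$. Then $w_a\geq\frac34+\frac\eta2$ and $w_b\geq\frac12+\eta$, so $a,b\in H$.

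Every color covered by $M$ has weight below $\frac12+\delta$, and $c\delta<\eta$. Therefore
\[
w(H)+w(L)>\frac{h+\ell-1}2 .
\]
By the maximality of $M$, the sets $N_i(v)$ for $i\in L$ are pairwise disjoint, so $w(L)\leq1$. As $w(H)\leq h$, we get $\ell\leq h+2$. Moreover, if $\ell\geq h+1$, then $w(H)+w(L)>h$, and so $w_j+w(L)>1$ for every $j\in H$. In that case each $N_j(v)$ with $j\in H$ meets $N_i(v)$ for some $i\in L$.

We now modify $H$, $L$ and $M$, keeping the same notation. If $h$ is odd, take $j\in H$, different from $a$ in case (b). If $\ell\leq h$, move $j$ to $L$. Otherwise choose $i\in L$ with $N_i(v)\cap N_j(v)\neq\emptyset$ and move the pair $\{i,j\}$ to $M$. After this step $h$ is even, $\ell\leq h+2$, and $\ell$ has the parity of $|K|$.

Call a set of colors an \emph{arm} if the rainbow walks from $v$ using exactly these colors have a large set of endpoints. We want to split $H\cup L$ into $h$ arms and an odd number, at most $h+1$, of further colors, which we call \emph{loose}. In case (a) the single colors of $H$ are the arms and the colors of $L$ are loose.

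In case (b) we have $a\in H$, so $h\geq2$. We may also arrange that $2\leq\ell\leq h+2$. Indeed, if $\ell=0$ and $h\geq4$, we move two colors other than $a$ from $H$ to $L$. If $\ell=0$ and $h=2$, then $M$ is non-empty and we move one of its pairs to $L$. Now choose a non-empty color $i\in L$. The set $N_i(N_a(v))$ is large, since otherwise \eqref{eq:basic}, applied to $N_a(v)$ and $V\setminus N_i(N_a(v))$, gives
\[
\rho_i\leq1-\left(\tfrac32+\eta\right)\left(\tfrac12-\delta\right)+\left(\tfrac12-\delta\right)^2
=\tfrac12-\tfrac\eta2+\tfrac\delta2+\eta\delta+\delta^2<\tfrac12-\varepsilon .
\]
So $\{a,i\}$ is an arm. The other $h-1$ colors of $H$ are the remaining arms, and the $\ell-1$ colors of $L\setminus\{i\}$ are loose.

Group the arms into $h/2$ pairs and process the pairs one by one. If at least three loose colors are still unused, Lemma~\ref{lem:join} joins the two sets of endpoints by a walk using two of them. Otherwise we use the fact that two large sets intersect. Either way the pair of arms becomes a closed rainbow walk at $v$. The number of loose colors is odd and at most $h+1$, so exactly one of them is left at the end. Concatenating these walks and the walks given by $M$ finishes the proof.
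\end{proof}

\section{Rainbow cycles and at least $k+1$ colors}\label{sec:spare}

As noted in the introduction, a bound on the total number of edges alone cannot give Theorem~\ref{thm:main}. The following theorem shows that it does so once every color is required to have density close to $\frac12$. Applied to every choice of $k+1$ of the given graphs, it implies Theorem~\ref{thm:main}. It also shows that for even $k$ the threshold is below Mantel's bound by a quadratic term.

\begin{theorem}\label{thm:sum}
For every $k\geq4$ there is $\varepsilon_0>0$ such that the following holds for $c=k+1$ and all large $n$. Let $G_1,\ldots,G_c$ be graphs on a common set of $n$ vertices with no rainbow $C_k$ and with $e(G_i)\geq(\frac14-\varepsilon_0)n^2$ for every $i\in[c]$. Then $k$ is odd and
\[
\sum_{i=1}^c e(G_i)\leq c\left\lfloor\frac{n^2}4\right\rfloor,
\]
with equality only if all $G_i$ are the same balanced complete bipartite graph.
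\end{theorem}

\begin{proof}
Let $\gamma=1/(40000c^2)$. Choose $\varepsilon\leq\delta/4$ so small that $2\sqrt{2c\varepsilon}+c\varepsilon\leq\gamma$, and put $\varepsilon_0=\varepsilon/4$. By Lemma~\ref{lem:removal}, deleting at most $\varepsilon_0n^2$ edges in each color gives a sequence $G'$ with no closed rainbow walk of length $k$. All its colors have density at least $\frac12-\varepsilon$, so $G'$ is dense. Until the end of the proof of Claim~\ref{cla:bip}, densities, degrees and walks refer to $G'$.

Fix a vertex $v$ maximizing $d(v)$. Then
\begin{equation}\label{eq:maxdeg}
w([c])=d(v)\geq\sum_{i=1}^c\rho_i\geq\frac c2-c\varepsilon\geq\frac c2-\eta .
\end{equation}
In a series of claims we show that $v$ lies in no rainbow triangle, deduce that the graphs are almost bipartite, and finally count their edges.

\begin{claim}\label{cla:odd}
The number $k$ is odd, and $w_a+w_b<\frac32+\eta$ for any two distinct colors $a$ and $b$.
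\end{claim}

\begin{proof}
Otherwise, by \eqref{eq:maxdeg}, Lemma~\ref{lem:close} applies to $K=[c]$. It gives a closed rainbow walk of length $c-1=k$.
\end{proof}

In particular, $c$ is even and $c\geq6$. Next we show that a short odd closed walk at $v$ has to use colors of large weight.

\begin{claim}\label{cla:heavy}
If $Q$ is the set of colors of a closed rainbow walk at $v$ and $|Q|\in\{3,5\}$, then
\[
w([c]\setminus Q)<\frac{c-|Q|-1}2+\eta
\qquad\text{and}\qquad
w(Q)>\frac{|Q|+1}2-2\eta .
\]
\end{claim}

\begin{proof}
If the first inequality fails, then Lemma~\ref{lem:close}(a) applies to $K=[c]\setminus Q$. The resulting walk and the given one together form a closed rainbow walk of length $k$. The second inequality follows from the first and \eqref{eq:maxdeg}.
\end{proof}

\begin{claim}\label{cla:triangle}
No rainbow triangle contains $v$.
\end{claim}

\begin{proof}
Suppose that $Q$ is the set of colors of such a triangle. Let $a,b\in Q$ be two colors of largest weight, with $x=w_a\geq y=w_b$, and put $X=N_a(v)$ and $Y=N_b(v)$. By Claim~\ref{cla:heavy} we have $x+2y\geq w(Q)>2-2\eta$, so
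\[
x+y\geq\tfrac23w(Q)>1.33\qquad\text{and}\qquad y>0.499 .
\]
Let $i_1,i_2,i_3$ be three colors of smallest weight outside $Q$, in non-decreasing order of weight. The $c-3$ colors outside $Q$ have total weight less than $\frac{c-4}2+\eta$, again by Claim~\ref{cla:heavy}. Hence
\begin{equation}\label{eq:light}
w_{i_1}<\frac12-\frac{\frac12-\eta}{c-3}<\frac12-3\eta,\qquad
w_{i_2}<\frac12+\eta,\qquad
w_{i_1}+w_{i_2}+w_{i_3}<\frac32 .
\end{equation}

An edge of color $i_1$ between $X$ and $Y$ would form a rainbow triangle with $v$. By Claim~\ref{cla:odd} and \eqref{eq:light} its weight $x+y+w_{i_1}$ would be less than $2-2\eta$, contrary to Claim~\ref{cla:heavy}. So there is no such edge, and \eqref{eq:basic} gives $2xy-y^2\leq0.501$. It follows that $y<0.708$ and
\[
x+y\leq f(y),\qquad\text{where } f(y)=\frac{0.2505}y+\frac32y .
\]
The function $f$ is convex, its values at $0.499$ and $0.61$ are less than $1.33$, and $f(0.708)<1.42$. Therefore
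\[
y>0.61,\qquad x>0.665,\qquad x+y<1.42 .
\]
Now also $x+y+w_{i_2}<2-2\eta$, so there is no edge of color $i_2$ between $X$ and $Y$ either.

Consequently, every $u\in X\cup Y$ satisfies $d_{i_1}(u)+d_{i_2}(u)\leq2(1-y)<0.78$. The other vertices form a set of measure less than $0.335$, while the average of $d_{i_1}(u)+d_{i_2}(u)$ over $V$ is at least $0.998$. Since $0.78+0.335\,(1.43-0.78)<0.998$, some vertex $u$ satisfies $d_{i_1}(u)+d_{i_2}(u)>1.43$. So we can write $\{i_1,i_2\}=\{i,j\}$ with $d_i(u)>0.715$ and $d_j(u)>0.43$.

As $0.43+y>1$, the vertex $u$ has a neighbor in $Y$ in color $j$. Moreover, there is an edge of color $i_3$ between $N_i(u)$ and $X$, because otherwise \eqref{eq:basic} gives
\[
\rho_{i_3}\leq1-2\cdot0.715\cdot0.665+0.665^2<0.492 .
\]
We obtain a closed rainbow walk that goes from $v$ to $X$, then to $N_i(u)$, to $u$, to $Y$ and back to $v$, using the colors $a,i_3,i,j,b$ in this order. By \eqref{eq:light} its weight is less than $1.42+1.5<3-2\eta$, which contradicts Claim~\ref{cla:heavy}.
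\end{proof}

The next step is a colored version of the maximum degree proof of stability for Tur\'an's theorem, due to F\"uredi \cite{Fur15}.

\begin{claim}\label{cla:bip}
There is a partition $V=A\cup B$ such that the original graphs $G_1,\ldots,G_c$ have in total at most $\gamma n^2$ edges inside $A$ and inside $B$.
\end{claim}

\begin{proof}
Let $A$, $S$ and $Z$ be the sets of vertices $u$ with $m(v,u)\geq3$, $m(v,u)\in\{1,2\}$ and $m(v,u)=0$, respectively. Denote their measures by $p$, $s$ and $q$, and put $B=S\cup Z$. By Claim~\ref{cla:triangle} there is no edge inside $A$, and $m(u,u')\leq1$ for all $u\in A$ and $u'\in S$. Hence $d(u)\leq cq+s$ for $u\in A$. Every vertex $u$ satisfies $d(u)\leq d(v)\leq cp+2s$. Using $p+q+s=1$ and $c\geq6$, we get
\begin{align*}
c\varepsilon\geq\frac c2-\sum_{i=1}^c\rho_i
&\geq\frac c2(p+q+s)^2-p(cq+s)-(q+s)(cp+2s)\\
&=\frac c2(p-q)^2-(p-q)s+\left(\frac c2-2\right)s^2+(c-3)qs\geq\frac{s^2}2 .
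\end{align*}
Thus $s\leq\sqrt{2c\varepsilon}$.

Every edge of $G'$ has an end in $B$. So the number of edges of $G'$ inside $B$ equals $n\sum_{u\in B}d(u)$ minus the number of all edges of $G'$. This is at most
\[
(1-p)(cp+2s)n^2-\left(\frac c4-\frac{c\varepsilon}2\right)n^2\leq\left(2s+\frac{c\varepsilon}2\right)n^2 .
\]
Restoring the at most $c\varepsilon n^2/4$ deleted edges proves the claim.
\end{proof}

We return to the original graphs. Each $G_i$ has at least $(\frac14-2\gamma)n^2$ edges between $A$ and $B$. Hence $|A|,|B|\geq0.49n$, and each $G_i$ misses at most $2\gamma n^2$ pairs between $A$ and $B$. Call such a pair \emph{full} if it is joined in all $c$ colors. Call a vertex \emph{typical} if it lies in at most $n/100$ pairs between $A$ and $B$ that are not full. At most $2c\gamma n^2$ pairs between $A$ and $B$ are not full, so at most $400c\gamma n=n/(100c)$ vertices are not typical. Let $A_0\subset A$ and $B_0\subset B$ be the sets of typical vertices.

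Let $A^*$ be the set of vertices that have at least three neighbors in $B_0$ in each of some three colors. Let $B^*$ be the set of vertices outside $A^*$ that have the same property with respect to $A_0$. Every typical vertex lies in $A^*\cup B^*$.

\begin{claim}\label{cla:indep}
There is no edge inside $A^*$ or inside $B^*$.
\end{claim}

\begin{proof}
Suppose that $u_1,u_2\in A^*$ are joined in color $i$. By the definition of $A^*$, we can extend this edge to a rainbow path $u_1'u_1u_2u_2'$ on four distinct vertices with $u_1',u_2'\in B_0$. Any two vertices of $B_0$ form full pairs with at least $0.4n$ common vertices of $A_0$. Since $k-3$ is even and positive, we can greedily join $u_1'$ to $u_2'$ by a path of $k-3$ full pairs that avoids $u_1$ and $u_2$. Giving its edges unused colors yields a rainbow $C_k$, a contradiction. The argument for $B^*$ is the same.
\end{proof}

Let $r\leq n/(100c)$ be the number of vertices outside $A^*\cup B^*$. Each of them sends at most $2|A_0|+2c$ edges to $A_0$, at most $2|B_0|+2c$ edges to $B_0$, and at most $n/100$ edges to the remaining vertices. So it is incident to at most $2.1n$ edges. If $r\geq1$, then Claim~\ref{cla:indep} and $c\geq6$ give
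\[
\sum_{i=1}^ce(G_i)\leq\frac c4(n-r)^2+2.1rn\leq\frac c4n^2-0.8rn<c\left\lfloor\frac{n^2}4\right\rfloor .
\]
If $r=0$, then every $G_i$ is bipartite with parts $A^*$ and $B^*$. In this case the sum is at most $c\lfloor n^2/4\rfloor$, with equality only if the parts are balanced and every $G_i$ contains all pairs between them. This finishes the proof of Theorem~\ref{thm:sum}.
\end{proof}

\section{Rainbow cycles and $k$ colors}\label{sec:k}

With $k$ colors, a rainbow $C_k$ uses every color exactly once. We start with the constructions.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Consider the construction from the introduction and let $\tau=\frac{4-\sqrt7}9$. Up to $O(1/n)$, color $1$ has density $1-(1-2\tau)^2$ and every other color has density $(1-2\tau)^2+\tau^2$. Both numbers are equal to $\frac{52-4\sqrt7}{81}$. A cycle meeting more than one of the sets $A$, $B$, $C$ has at least two edges between different sets, and these have only color $1$. So a rainbow $C_k$ would lie inside one of the sets. This is impossible, as $A$ misses color $1$, $B$ misses color $2$, and $C$ misses color $3$.

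For $k\geq5$ take sets $A$, $B$, $C$ of measures $0.6985$, $0.1463$ and $0.1552$, up to rounding, and split $C$ into three almost equal parts $D_3$, $D_4$, $D_5$. Define colors $1$ and $2$ as before. For $j\in\{3,4,5\}$ put color $j$ on all pairs inside $A$, inside $B$ and inside $D_j$, and let $G_j=G_5$ for $j>5$. Up to $O(1/n)$, the densities are
\[
1-0.6985^2,\qquad 0.6985^2+0.1552^2,\qquad 0.6985^2+0.1463^2+\tfrac19\cdot0.1552^2,
\]
and each of them exceeds $0.5119$. As before, a rainbow $C_k$ would have to lie inside $C$. It uses colors $3$, $4$ and $5$, so it meets all of $D_3$, $D_4$, $D_5$, and hence has at least three edges between different parts. Only colors $1$ and $2$ appear on such pairs, so there is no rainbow $C_k$.
\end{proof}

For the upper bound we add an empty graph, which plays the role of the spare color.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Suppose that there is no rainbow $C_k$. Let $c=k+1$, $\varepsilon=\delta/4$, and let $G_c$ be the empty graph. By Lemma~\ref{lem:removal} we may assume that there is no closed rainbow walk of length $k$ and that $\rho_i\geq\frac58-\varepsilon$ for every $i\in[k]$. Then $G$ is dense. Fix a vertex $v$ of maximum degree, so that
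\[
d(v)\geq\frac58k-\eta\geq\frac k2+\eta .
\]
Let $a,b\in[k]$ be two colors of largest weight, with $x=w_a\geq y=w_b$. Lemma~\ref{lem:close} with $K=[c]$ gives a contradiction unless $k$ is odd and $x+y<\frac32+\eta$. So we may assume both, and in particular $k\geq5$. By the choice of $a$ and $b$,
\[
x+y\geq\frac{2d(v)}k>1.249\qquad\text{and}\qquad y\geq\frac{d(v)-1}{k-1}>0.53 .
\]
If $y\geq0.62$, then $2xy-y^2\geq y^2>0.38$. If $0.53<y<0.62$, then $2xy-y^2\geq y(2.498-3y)>0.38$. Thus, by \eqref{eq:basic}, every non-empty color has an edge between $N_a(v)$ and $N_b(v)$.

Let $i$ be a color of smallest weight in $[k]\setminus\{a,b\}$. We have shown that $v$ lies in a rainbow triangle with colors $a$, $i$, $b$. The set $K=[c]\setminus\{a,b,i\}$ has odd size $k-2$, and
\[
w(K)\geq\frac{k-3}{k-2}\bigl(d(v)-x-y\bigr)
\geq\frac{k-3}{k-2}\left(\frac{k-2}2+\frac{k-4}8-2\eta\right)\geq\frac{k-3}2+\eta .
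\]
By Lemma~\ref{lem:close}(a) there is a closed rainbow walk at $v$ using $k-3$ colors of $K$. Together with the triangle it forms a closed rainbow walk of length $k$, a contradiction.
\end{proof}

\end{document}
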